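\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\RR{\mathbb R}
\newcommand\NN{\mathbb N}
\newcommand\QQ{\mathbb Q}
\newcommand\Ocal{\mathcal O}
\newcommand\Kcal{\mathcal K}
\newcommand\Ccal{\mathcal C}
\newcommand\Nm{\mathcal N}
\newcommand\pp{\mathfrak p}
\newcommand\rr{\mathfrak r}
\newcommand\cc{\mathfrak c}
\newcommand\e{\varepsilon}
\newcommand\ph{\varphi}
\newcommand\ld{\lambda}
\newcommand\Om{\Omega}
\newcommand\SL{\mathrm{SL}}
\newcommand\pl{\mathrm{Pl}}
\newcommand\ct{\mathrm N^r}
\newcommand\Eis{\mathrm{Eis}^r}
\newcommand\vol{\operatorname{vol}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\sign{\operatorname{sign}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Density results for varying level and arbitrary sets]{Density results on Hilbert modular groups for varying level and arbitrary Borel sets}
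\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the cuspidal representations for $\Gamma_0(I)$, over a totally real field of degree $d$, whose eigenvalue vector lies in a given region, with squares of Fourier coefficients as weights. Bruggeman and Miatello obtained an asymptotic formula for fixed level and regions with small boundary. We prove a version that is uniform in the level, the character and the order of the Fourier coefficient. For $d\ge2$ we also remove the boundary hypothesis in mean square over affine images: for an arbitrary Borel set, the remainder shows square root cancellation over the boundary layer. For the dilates by $t$ of almost every affine image of a convex body the remainder is $O(t^{3d/4+\e})$. If $d\geq3$ this is smaller than the boundary layer by a power of~$t$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

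\section*{Introduction}

We work over a totally real field $F$ of degree $d$ and discriminant $D_F$. A non-zero integral ideal $I$ and a character $\chi$ modulo $I$ determine the subgroup $\Gamma=\Gamma_0(I)$ of $G=\SL_2(\RR)^d$ and a character of $\Gamma$. A cuspidal representation $\varpi$ for these data has a vector $\ld_\varpi\in\RR^d$ of Casimir eigenvalues, and Fourier coefficients $c^r(\varpi)$. For bounded Borel sets $\Om\subset\RR^d$ we put
\[
\ct(\Om)=\sum_{\ld_\varpi\in\Om}|c^r(\varpi)|^2,\qquad
R(\Om)=\ct(\Om)-\kappa\,\pl(\Om),\qquad \kappa=\frac{2\sqrt{|D_F|}}{(2\pi)^d},
\]
where $\pl$ is the Plancherel measure.

The main theorem of Bruggeman and Miatello \cite[Theorem 5.3]{BM10} gives $R(\Om_t)=o(V_1(\Om_t))$ for suitable families $t\mapsto\Om_t$. Here $V_1$ is a reference measure, comparable to $\pl$ away from the small eigenvalues. The data $I$, $\chi$ and $r$ are fixed, and a layer around the boundary of $\Om_t$ has to be negligible. In the spectral parameter $\nu$, with $\ld_j=\frac14-\nu_j^2$, this layer has width roughly $(\log|\nu|)^{-1/2}$.

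We improve this theorem in two directions. The first is uniformity. Theorem~\ref{thm-unif} estimates $R(\Om)$ for every bounded Borel set, with an implied constant that does not depend on $I$, $\chi$ or $r$. In particular the region need not grow if the level does.

The second concerns the boundary. For eigenvalues of size $X$ in $(0,\infty)^d$, the available estimates of Kloosterman sums resolve cubes of side about $\ell=X^{1/2}/\log X$, and no smaller ones. If $n$ such cubes meet the boundary of $\Om$, the natural bound for $R(\Om)$ is therefore $\ell^dn$. Theorem~\ref{thm-ms} shows, for $d\ge2$, that the root mean square of $R$ over affine images of $\Om$ is
\[
O\Bigl(\min\bigl(\ell^d\,n^{1/2},\ \ell^{d/2}\vol(\Om)^{1/2}\bigr)\Bigr).
\]
The second bound does not involve the boundary. So in most positions the asymptotic formula holds for any set that has the \emph{volume} of many cubes, however thin or irregular the set is. Theorem~\ref{thm-dil} gives a bound for all large dilates of a set in almost every position.

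Here are some consequences.
\begin{enumerate}
\item[(i)] \emph{Growing level.} Let $\Om\subset[\frac14,\infty)^d$ be a fixed box with non-empty interior, and $\gamma>0$. Uniformly in $\chi$ and in $|\Nm r|\le(\Nm I)^{1-\gamma}$, where $\Nm$ is the norm,
\[ \ct(\Om)=\kappa\,\pl(\Om)+O(1/\log\Nm I)\qquad(\Nm I\to\infty). \]
This can fail if $|\Nm r|\asymp\Nm I$.
\item[(ii)] \emph{Thin strips.} Let $d=2$. The asymptotic formula holds for most slanted strips in the positive quadrant of length $\asymp X$ and width $\asymp w$, as soon as $w(\log X)^2\to\infty$. This includes strips of constant width in the $\ld$-plane. The boundary condition of \cite{BM10} asks for a width of at least $X^{1/2-o(1)}$.
\item[(iii)] \emph{Weighted Weyl laws.} Let $d\geq3$ and $S_a=\{\ld\in(0,\infty)^d:\sum_ja_j\ld_j\le1\}$. For almost all $a\in(0,\infty)^d$,
\[ \ct(tS_a)=\kappa\,\pl(tS_a)+O(t^{3d/4+\e})\qquad(t\to\infty), \]
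whereas the boundary layer has size $t^{d-1/2}/\log t$. If $d\ge4$, the gaps in the cuspidal Laplace spectrum tend to zero for almost every invariant metric.
\end{enumerate}

Weighted density results for Hilbert modular groups were obtained in \cite{BMP} and \cite{BM10}, and extended to Hecke eigenvalues in \cite{BM13} and \cite{MV}. For the modular group, remainder terms are due to Kuznetsov \cite{Ku} and X.~Li \cite{Li}. For long intervals Kuznetsov's range of $r$ is larger than ours. The level aspect over $\QQ$ is treated in \cite{KL}. Remainders given by a boundary layer go back to \cite{DKV}, see also \cite{LM} and \cite{BrMi}. The gain of a logarithm goes back to B\'erard \cite{Be}. Lutsko \cite{Lu} has recently used windows of logarithmic size in the joint spectrum.

Our averaging is borrowed from lattice point theory, in particular from Kendall \cite{Ke} and Schmidt \cite{Sc}; see also \cite{PT} and \cite{HIW}. The passage to all dilates follows the proof of the maximal inequality for the Radon transform in \cite{OS}. Example (iii) may be compared with the power saving for products of spheres in \cite{IW}, and with the shrinking gaps between values of quadratic forms in \cite{BG}.

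As in \cite{BM10}, we rely on the sum formula of \cite{BM09}. In \S\ref{s-sf} we estimate its Kloosterman and Eisenstein terms uniformly. In \S\ref{s-ub} and \S\ref{s-unif} we apply it with test functions of exponential type. These also work for small and exceptional eigenvalues, so all places can be handled in one stage. In \S\ref{s-ms} we show that $R$ shares two properties with the difference between a lattice and Lebesgue measure: its Fourier transform is small at low frequencies, and its mass on small cubes is controlled. The lattice point method needs nothing more.

Theorems \ref{thm-ms} and \ref{thm-dil} are metrical. One would like to have the power saving of (iii) for \emph{every} $a$, and also for $d=2$. We do not prove this. It would give a power saving for the weighted multiplicities of the Laplace operator of a prescribed metric. We do show that the metrics without any power saving form, up to scaling, a set of Hausdorff dimension at most one.

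\section{Preliminaries and statement of main results}\label{s-pre}

\subsection{Automorphic representations}
We follow \cite[\S1]{BM10}. Let $\Ocal$ be the ring of integers and $\mathfrak d$ the different. We take $r\in\mathfrak d^{-1}\smallsetminus\{0\}$ and put $\rr=r\mathfrak d$. The central character is given by $\xi\in\{0,1\}^d$ with $\chi(-1)=\prod_j(-1)^{\xi_j}$. The $\varpi$ run through a maximal orthogonal system of irreducible subspaces of $L^{2,\mathrm{cusp}}_\xi(\Gamma\backslash G,\chi)$. The norm comes from a Haar measure on $G$ that does not depend on $I$.

The coefficients $c^r(\varpi)$ are those of \cite[\S2.3.4]{BM09}; see also \cite[\S2]{BMP}. We need their explicit form only if all factors of $\varpi$ are in the unitary principal series. Then the Fourier term of order $r$ of a unit vector of weight $w$ has at $\mathrm{diag}(y^{1/2},y^{-1/2})$ the absolute value
\begin{equation}\label{norml}
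C_F\,|c^r(\varpi)|\prod_j|r_j|^{-1/2}
\left|\frac{W_{w_j\sign(r_j)/2,\,\nu_j}(4\pi|r_j|y_j)}{\Gamma(\frac12+\nu_j+\frac12w_j\sign r_j)}\right|,
\end{equation}
where $C_F$ depends only on $F$.

The spectral parameter $\nu_\varpi$ lies in $Y_\xi=\prod_j(Y_j^+\sqcup Y_j^-)$. Here $Y_j^-=\frac{\xi_j+1}2+\NN_0$ parametrizes the discrete series, and
\[
Y_j^+=i[0,\infty)\cup(0,\tfrac19]\quad(\xi_j=0),\qquad Y_j^+=i[0,\infty)\quad(\xi_j=1).
\]
The map $\nu\mapsto\ld$ is injective on $Y_\xi$, and we identify sets and measures with their images. The measure $\pl$ is a product. Its $j$-th factor has mass $2\beta$ at $\beta\in Y_j^-$, vanishes on $(0,\frac19]$, and is $p_j(t)\,dt$ at $\nu_j=it$, where
\[
p_j(t)=2t\tanh\pi t\quad(\xi_j=0),\qquad p_j(t)=2t\coth\pi t\quad(\xi_j=1).
\]
By $Q=(Q_+,Q_-)$ we denote a partition of the real places.

\subsection{Main results}

\subsubsection{Uniform asymptotic formula}
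A \emph{sheet} of $Y_\xi$ is a set $\prod_{j\in Q_+}Y_j^+\times\prod_{j\in Q_-}\{\beta_j\}$ with $\beta_j\in Y_j^-$. Given $L\ge1$, we divide each sheet into \emph{cells}
\[
Z_m=\{\nu\;:\;m_j\le L\im\nu_j<m_j+1\text{ for }j\in Q_+\},\qquad m\in\NN_0^{Q_+}.
\]
Exceptional coordinates thus belong to the index $m_j=0$. The \emph{neighbors} of $Z_m$ are the cells $Z_{m'}$ of the same sheet with $|m_j-m_j'|\le1$ for all $j$. Let $\partial_L\Om$ be the union of the cells whose neighbors together meet both $\Om$ and its complement.

Let $U_\e$ be the product measure whose factors are $(1+t)^\e\,dt$ on $i[0,\infty)$ and have mass $\beta^{1/6}$ at $\beta\in Y_j^-$. Put
\[
\Theta_\e=(\Nm\rr/\Nm I)^{1/2}\,(\Nm\rr\,\Nm I)^\e .
\]

\begin{thm}\label{thm-unif}
Let $\e>0$. For all $I$, $\chi$, $\xi$, $r$, all $L\geq1$ and all bounded Borel sets $\Om\subset Y_\xi$,
\[
R(\Om)\ll_{F,\e}\pl(\partial_L\Om)+e^{dL}\,\Theta_\e\,U_\e(\Om\cup\partial_L\Om).
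\]
\end{thm}

For $\e\le\frac16$, H\"older's inequality gives $U_\e(S)\ll V_1(S)^{2/3}$. So for fixed $I$ and $r$ we may take $L=\frac1{4d}\log V_1(\Om_t)$, and $R(\Om_t)=o(V_1(\Om_t))$ holds whenever $V_1(\Om_t)\to\infty$ and $V_1(\partial_L\Om_t)=o(V_1(\Om_t))$. No product structure is required.

\begin{cor}\label{cor-box}
Let $\Om=\prod_{j\in Q_+}i[a_j,a_j+\sigma_j]\times\prod_{j\in Q_-}\{\beta_j\}$ with $a_j\ge0$ and $\beta_j\in Y_j^-$, and put
\[
\Ccal=\Nm I\prod_{j\in Q_+}(1+a_j+\sigma_j)^2\prod_{j\in Q_-}(2\beta_j)^{5/3}.
\]
Let $0<\gamma<1$. If $\Ccal\ge2$, $\Nm\rr\le\Ccal^{1-\gamma}$ and $\sigma_j\log\Ccal\ge1$ for all $j\in Q_+$, then
\[
\ct(\Om)=\kappa\,\pl(\Om)\biggl(1+O_{F,\gamma}\Bigl(\Ccal^{-\gamma/4}+\sum_{j\in Q_+}\frac1{\sigma_j\log\Ccal}\Bigr)\biggr).
\]
\end{cor}

The exponent of $\Nm I$ in $\Ccal$ cannot be increased; see \S\ref{ss-old}.

\subsubsection{Arbitrary Borel sets}
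We write affine maps as $gy=Ay+v$ with $A\in\mathrm{GL}_d(\RR)$ and $v\in\RR^d$, and use the Lebesgue measure $dg=dA\,dv$. We separate the types of representations by putting
\[
O_Q=(0,\infty)^{Q_+}\times(-\infty,0]^{Q_-},\qquad R_Q(\Om)=R(\Om\cap O_Q).
\]
Thus $R=\sum_QR_Q$. By $\vol$ we mean Lebesgue measure in $\ld$-space.

\begin{thm}\label{thm-ms}
Let $d\ge2$ and let $\Kcal$ be a compact set of invertible affine maps. Let $X\geq X_0(\Kcal)$ and $\delta=X^{-1/2}/\log X$. For every Borel set $\Om\subset[-1,1]^d$,
\[
\int_\Kcal|R_Q(X\cdot g\Om)|^2\,dg\ll_{F,r,\Kcal}
\frac{X^{3d/2}}{(\log X)^{|Q_+|}}\,\sup_{|h|\le\delta}\vol\bigl(\Om\,\triangle\,(\Om+h)\bigr).
\]
\end{thm}

The set $\Om$ may depend on $X$, and the supremum is at most $2\vol(\Om)$. If $g\Om$ stays in a compact subset of $(0,\infty)^d$, then $\pl(X\cdot g\Om)\asymp X^d\vol(\Om)$. This gives at once:

\begin{cor}\label{cor-any}
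Let $d\ge2$, and suppose that $g[-1,1]^d\subset(0,\infty)^d$ for all $g\in\Kcal$. Let $\Om_X\subset[-1,1]^d$ be any Borel sets with $X^{d/2}(\log X)^d\vol(\Om_X)\to\infty$. Then
\[
\frac{\ct(X\cdot g\Om_X)}{\kappa\,\pl(X\cdot g\Om_X)}\longrightarrow1\quad\text{in }L^2(\Kcal)\qquad(X\to\infty).
\]
\end{cor}

Example (ii) is the case $\Om_X=[0,1]\times[0,w/X]$.

\subsubsection{Dilates}
\begin{thm}\label{thm-dil}
Let $d\ge2$. Let $\Om\subset\RR^d$ be a bounded Borel set such that the $\rho$-neighborhood of its boundary has volume $O(\rho)$ for $\rho\le1$. For almost every $g$ and every $\e>0$,
\[
R_Q(t\cdot g\Om)=O\bigl(t^{3d/4}(\log t)^{(3-|Q_+|)/2+\e}\bigr)\qquad(t\to\infty).
\]
\end{thm}

The hypothesis holds for convex bodies and bounded Lipschitz domains. The bound is smaller than the boundary layer if $d\geq3$. For $d=2$ we have a power saving only in mean square, where Theorem~\ref{thm-ms} gives $t^{5/4}$ in place of $t^{3/2}$.

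\subsubsection{Weighted Weyl laws}
For $\xi=0$, the numbers $\sum_ja_j\ld_{\varpi,j}$ with $\ld_\varpi\in(0,\infty)^d$ are the cuspidal Laplace eigenvalues for the invariant metric $\sum_ja_j^{-1}ds_j^2$ on the product of $d$ hyperbolic planes.

\begin{prop}\label{prop-weyl}
Let $d\geq3$.
\begin{enumerate}
\item[a)] For almost all $a\in(0,\infty)^d$ we have $R(tS_a)=O\bigl(t^{3d/4}(\log t)^{(3-d)/2+\e}\bigr)$.
\item[b)] For these $a$, the gaps near $t$ between consecutive values $\sum_ja_j\ld_{\varpi,j}$, $\ld_\varpi\in(0,\infty)^d$, are $O\bigl(t^{1-d/4}(\log t)^{(3-d)/2+\e}\bigr)$.
\item[c)] Outside a subset of $\{a\in(0,\infty)^d:\sum_ja_j=1\}$ of Hausdorff dimension at most $1$, there is $\gamma=\gamma(a)>0$ with $R(tS_a)=O(t^{d-1/2-\gamma})$.
\end{enumerate}
\end{prop}

\section{Sum formula}\label{s-sf}

\subsection{Statement}
Fix $\tau=\frac9{20}$. A \emph{test function} is a product $\ph(\nu)=\prod_j\ph_j(\nu_j)$. Each $\ph_j$ is defined on $\{|\re\nu|\le\tau\}\cup Y_j^-$, is even and holomorphic on the strip, and is $O((1+|\nu|)^{-3})$. Its values on the strip and on $Y_j^-$ may be chosen independently.

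\begin{thm}[{\cite[Theorem 3.21]{BM09}, \cite[Theorem 2.1]{BM10}}]\label{thm-sf}
For every test function we have, with absolute convergence,
\[
\ct(\ph)+\Eis(\ph)=\kappa\,\pl(\ph)+
\sum_{c\in I\smallsetminus\{0\}}\frac{S_\chi(r,r;c)}{|\Nm c|}\prod_j\mathrm B\ph_j\Bigl(\frac{4\pi|r_j|}{c_j}\Bigr).
\]
\end{thm}

Here $S_\chi(r,r;c)=\sum_{a\tilde a\equiv1\,(c)}\chi(a)e^{2\pi i\mathrm{Tr}(r(a+\tilde a)/c)}$, with $a$ running modulo $c$. The Bessel transform satisfies, for $x>0$,
\begin{equation}\label{bt}
|\mathrm B\ph_j(\pm x)|\le\biggl|\int_{\re\nu=\tau}\ph_j(\nu)\frac{\nu J_{2\nu}(x)}{\cos\pi(\nu-\xi_j/2)}\,d\nu\biggr|
+\sum_{\beta\in Y_j^-}2\beta\,|\ph_j(\beta)J_{2\beta}(x)|;
\end{equation}
see \cite[(3.64)]{BM09}. The term $\Eis$ is a non-negative measure on $(i[0,\infty))^d$. It is the analogue of $\ct$ for the continuous spectrum, with the Fourier coefficients of Eisenstein series normalized as in \eqref{norml}. We write
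\[ \mu=\ct+\Eis. \]

\subsection{Bessel transforms}
For $\frac12\le s\le\frac56$ put
\[
\|\ph_j\|_s=\sup_{0\le\sigma\le\tau}\int_\RR|\ph_j(\sigma+it)|(1+|t|)^{1/2-s}\,dt
+\sum_{\beta\in Y_j^-}|\ph_j(\beta)|\,\beta^{2/3-s}.
\]

\begin{lem}\label{lem-B}
If $s\le s'\le2\tau$ and $x>0$, then $\mathrm B\ph_j(\pm x)\ll\|\ph_j\|_s\,x^{s'}$.
\end{lem}

\begin{proof}
Let $\nu=\frac{s'}2+it$. We use Poisson's integral
\[
J_{2\nu}(x)=\frac{(x/2)^{2\nu}}{\sqrt\pi\,\Gamma(2\nu+\frac12)}\int_{-1}^1(1-y^2)^{s'-1/2}e^{i(xy+2t\log(1-y^2))}\,dy.
\]
The second derivative of the phase has constant sign and absolute value at least $4|t|$. Since $s'\ge\frac12$, the amplitude is bounded by $1$ and has variation at most $2$. By van der Corput's lemma the integral is $O((1+|t|)^{-1/2})$. Stirling's formula now gives
\[
\frac{\nu J_{2\nu}(x)}{\cos\pi(\nu-\xi_j/2)}\ll x^{s'}(1+|t|)^{1/2-s'}.
\]
Moving the line of integration to $\re\nu=s'/2$ settles the first term of \eqref{bt}.

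Let $n=2\beta\ge1$. We have $|J_n(x)|\le n^{-1/3}$ for all $x$, by \cite{La}. For $x\le n/2$ we also have $|J_n(x)|\le(x/2)^n/n!\le\frac{ex}{2n}(\frac e4)^{n-1}$. Hence $nJ_n(x)\ll n^{2/3}(x/n)^{s'}$ for all $x>0$, which settles the second term.
\end{proof}

Since $J_n(n)\asymp n^{-1/3}$, the last estimate is sharp. In particular the rapid decay in $n$ asserted for $nJ_n(x)/x^{2\tau}$ in the proof of \cite[Lemma 2.2]{BM10} does not hold near $x=n$. We do not use that lemma.

\subsection{Kloosterman term}
\begin{prop}\label{prop-K}
For $\frac12\le s\le\frac56$, $\e>0$ and every test function,
\[
\mu(\ph)-\kappa\,\pl(\ph)\ll_{F,\e}(\Nm\rr/\Nm I)^s\,(\Nm\rr)^\e\prod_j\|\ph_j\|_s .
\]
\end{prop}

\begin{proof}
Let $0<\e_1\le\frac1{30}$ and $x_j=4\pi|r_j/c_j|$. Lemma~\ref{lem-B}, with $s'=s$ and with $s'=s+2\e_1$, bounds the product of the Bessel transforms by a multiple of
\[
|\Nm r/\Nm c|^{s+\e_1}\prod_j\|\ph_j\|_s\,e^{-\e_1|\log x_j|}.
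\]
If $c$ runs through the generators of one ideal, then $(\log x_j)_j$ runs twice through a translate of the logarithmic unit lattice. So the sum of $\prod_je^{-\e_1|\log x_j|}$ over these $c$ is $O_{F,\e_1}(1)$.

Write $(c)=\cc_1\cc_2$, where $\cc_1$ is composed of primes dividing $I$ and $\cc_2$ is prime to $I$. The Kloosterman sum is a product of local sums. We estimate those at $\cc_1$ trivially. The others carry no character, and we use the Weil bound \cite[\S5]{BM95}. This gives
\[
S_\chi(r,r;c)\ll_{F,\e_1}\Nm\cc_1\,(\Nm\cc_2)^{(1+\e_1)/2}\,\Nm(\rr+\cc_2)^{1/2}.
\]
Since $I$ divides $\cc_1$,
\[
\sum_{\cc_1}(\Nm\cc_1)^{-s-\e_1}=(\Nm I)^{-s-\e_1}\prod_{\pp\mid I}\bigl(1-(\Nm\pp)^{-s-\e_1}\bigr)^{-1}\ll(\Nm I)^{-s}.
\]
Moreover
\[
\sum_{\cc_2}\frac{\Nm(\rr+\cc_2)^{1/2}}{(\Nm\cc_2)^{1/2+s+\e_1/2}}\le\zeta_F(1+\e_1/2)\sum_{\mathfrak a\mid\rr}1\ll(\Nm\rr)^{\e_1}.
\]
Take $\e_1\le\e/2$ and apply Theorem~\ref{thm-sf}.
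\end{proof}

\subsection{Eisenstein term}
The estimate used in \cite{BM10} leaves the dependence on $I$ implicit. We need the following one.

\begin{prop}\label{prop-E}
For $t\in[0,\infty)^d$ and $\e>0$,
\[
\Eis\Bigl(\prod_ji[t_j,t_j+1]\Bigr)\ll_{F,\e}
\Bigl(\frac{\Nm(\rr+I)}{\Nm I}\Bigr)^{1/2}\Bigl(\Nm\rr\,\Nm I\prod_j(1+t_j)\Bigr)^\e .
\]
The right hand side is at most $\Theta_\e\prod_j(1+t_j)^\e$.
\end{prop}

\begin{proof}
\emph{Adelic description.} Like $\ct$, the measure $\Eis$ does not depend on the choice of an orthonormal system. We may therefore use the spectral decomposition of $L^2(\SL_2(F)\backslash\SL_2(\mathbb A))$; see \cite[Theorem 7.2]{Ar}. By strong approximation our functions are those that transform by $\chi^{-1}$ under the closure $\prod_\pp K_\pp$ of $\Gamma$. We give each $\SL_2(\Ocal_\pp)$ volume one. Then the squared norm on $\Gamma\backslash G$ is $[\SL_2(\Ocal):\Gamma]\geq\Nm I$ times the adelic one.

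The continuous spectrum is an integral over the unitary Hecke characters $\omega$, for a Haar measure $d\omega$ that depends only on $F$. At the real places $\omega_j=\sign^{\xi_j}|\cdot|^{2\nu_j}$. We realize the local induced representation on functions of the bottom row of a matrix with
\[ f(tc,te)=\omega(t)^{-1}|t|^{-1}f(c,e), \]
normed in $L^2$ of the maximal compact subgroup. Let $\psi$ be the standard character of $\mathbb A/F$. The Fourier term of order $r$ of an Eisenstein series is a constant, depending on $F$, times the product of the Jacquet integrals
\[ J(f)=\int f(1,x)\,\psi(-rx)\,dx, \]
continued analytically in $\omega$. At the finite places we give $\Ocal_\pp$ volume one.

At a real place, the Jacquet integral of a weight vector gives the corresponding factor in \eqref{norml}, up to a factor of constant absolute value. Let $S$ be the set of primes dividing $I\rr$. For $\pp\notin S$ only the spherical vector occurs, and it gives $1-\omega(\pp)/\Nm\pp$. For $\pp\in S$ let $\|J_{\pp,\omega}\|$ be the norm of $J$ on the space of $f$ with $f(gk)=\chi(k)^{-1}f(g)$ for $k\in K_\pp$. Let $B$ be the cube in the proposition. Then
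\begin{equation}\label{eis-ad}
\Eis(B)\ll_F\frac1{\Nm I}\int|L^S(1,\omega)|^{-2}\prod_{\pp\in S}\|J_{\pp,\omega}\|^2\,d\omega .
\end{equation}
The integral is over the $\omega$ with conductor dividing $I$ and $(\pm\nu_j)_j\in B$ for some signs.

\emph{Local estimates.} Let $\pp\in S$ have norm $q$ and uniformizer $\pi_\pp$. Put $n=v_\pp(I)$ and $m=v_\pp(\rr)$. We claim:
\begin{enumerate}
\item[(a)] $\|J_{\pp,\omega}\|^2\ll_F(m+1)^2q^{\min(m,n)}$;
\item[(b)] the $\omega$ with $J_{\pp,\omega}\ne0$ have at most $(n+2)q^{\max(n-m,0)/2}$ different restrictions to $\Ocal_\pp^*$.
\end{enumerate}

Take $f$ of norm one and put $\Phi(x)=f(1,x)$, so that $\int|\Phi|^2=1+q^{-1}$. The upper triangular elements of $K_\pp$ show that $\Phi$ is $\Ocal_\pp$-periodic and that
\begin{equation}\label{sq}
\Phi(xu^2)=(\omega\chi)(u)^{-1}\Phi(x)\qquad(u\in\Ocal_\pp^*).
\end{equation}
Write $J(f)=\sum_{l\ge0}J_l$, where $J_0$ is the integral over $\Ocal_\pp$, and $J_l$ is the integral over $|x|=q^l$ for $l\geq1$. Clearly $J_0\ll1$. If $J_0\neq0$, then $\omega\chi=1$ on the units, by \eqref{sq}.

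Let $l\ge1$. By \eqref{sq} we have $\Phi(\pi_\pp^{-l}u)=\sum_\alpha a_\alpha\alpha(u)$, where $\alpha$ runs through the $O_F(1)$ characters of $\Ocal_\pp^*$ with $\alpha^2=(\omega\chi)^{-1}$. If $l\ge n$, then $|\Phi(x)|=|x|^{-1}|f(0,1)|$ for $|x|=q^l$, and $|f(0,1)|^2\le2q^n$. So in all cases
\[ q^l\sum_\alpha|a_\alpha|^2\ll\min(1,q^{n-l}). \]
The Gauss integral $\int_{\Ocal_\pp^*}\alpha(u)\psi(-r\pi_\pp^{-l}u)\,du$ has absolute value at most $q^{-\max(l-m,0)/2}$. It vanishes unless $\alpha$ has conductor exponent $l-m\geq1$, or $\alpha=1$ and $l\le m+1$. Hence only $m+O_F(1)$ of the $J_l$ are non-zero, and
\[ |J_l|^2\ll_Fq^{\min(l,m)}\min(1,q^{n-l})\le q^{\min(m,n)}. \]
This proves (a).

Suppose that $J_l\ne0$ with $l\ge1$. If $l\ge n$, then $f(0,1)\ne0$, and the diagonal elements of $K_\pp$ give $\omega=\chi$ on the units. If $l<n$, the lower unipotent elements of $K_\pp$ give $\Phi(x/u)=\omega(u)\Phi(x)$ for $|x|=q^l$ and $u\in1+\pp^{n-l}$. So a character $\alpha$ contributing to $J_l$ satisfies $\alpha\chi=1$ on $1+\pp^{n-l}$. It also has conductor exponent at most $\max(l-m,0)$. This leaves at most
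\[ \min\bigl(q^{n-l},q^{\max(l-m,0)}\bigr)\le q^{\max(n-m,0)/2} \]
possibilities for $\alpha$, independently of $\omega$. As $\omega=\chi^{-1}\alpha^{-2}$ on the units, (b) follows.

\emph{Global estimate.} The characters in \eqref{eis-ad} with a given restriction to $\prod_\pp\Ocal_\pp^*$ lie in $2^d$ translates of a fixed compact set, so they have measure $O_F(1)$. The standard zero-free region for Hecke $L$-functions and Siegel's theorem (see \cite[Chapter 5]{IK}) give
\[ |L(1,\omega)|^{-1}\ll_{F,\e}\Bigl(\Nm I\prod_j(1+t_j)\Bigr)^\e. \]
Removing the Euler factors in $S$ costs at most $2^{|S|}$. Finally
\[ \min(m,n)+\tfrac12\max(n-m,0)-n=\tfrac12\bigl(\min(m,n)-n\bigr). \]
The proposition follows from \eqref{eis-ad}, (a), (b) and the divisor bound.
\end{proof}

\section{Upper bound}\label{s-ub}

Let $b_0\geq0$ be smooth and even, with support $[-\frac12,\frac12]$. Put
\[ k(z)=\int_{-1}^1(b_0*b_0)(u)\,e^{iuz}\,du, \]
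with $b_0$ scaled so that $\int_\RR k=1$. Then $k$ is even and entire, $k\ge0$ on $\RR$, and $k\gg1$ on $[-1,1]$. For real $x,y$ and all $K$,
\begin{equation}\label{kprop}
k(x+iy)\ll_Ke^{|y|}(1+|x|)^{-K},\qquad k(iy)\gg e^{|y|/2},\qquad\int_\RR k(x+iy)\,dx=1 .
\end{equation}
For $x\geq0$ we define an even function of $\nu$ by
\[ h_x(\nu)=k\bigl(L(-i\nu-x)\bigr)+k\bigl(L(-i\nu+x)\bigr). \]
It is real on $i\RR$. It is also real on $\RR$, where the two terms are complex conjugates.

We fix a sheet. In this section and the next, test functions have as their factor at $j\in Q_-$ the characteristic function of $\beta_j$. Their factors at $j\in Q_+$ vanish on $Y_j^-$. So on $Y_\xi$ they vanish outside the sheet.

We have $p_j(t)\asymp t^2/(1+t)$ or $p_j(t)\asymp1+t$. Hence the integral of $p_j$ over $[m_j/L,(m_j+1)/L]$ is $\asymp L^{-1}p_j((m_j+1)/L)$. Two cells of the sheet therefore satisfy
\begin{equation}\label{doub}
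\pl(Z_{m'})\ll(1+|m-m'|)^{2d}\,\pl(Z_m),
\end{equation}
uniformly in $L$. The measure $U_0(Z_m)=L^{-|Q_+|}\prod_{j\in Q_-}\beta_j^{1/6}$ does not depend on $m$. We put $\vartheta(\nu)=\sum_{j\in Q_+}\re\nu_j$.

\begin{prop}\label{prop-ub}
For every cell $Z$,
\[ \int_Ze^{L\vartheta(\nu)}\,d\mu(\nu)\ll_{F,\e}\pl(Z)+e^{dL}\,\Theta_\e\,U_0(Z). \]
\end{prop}

\begin{proof}
Let $Z=Z_m$, and take $\ph_j=h_{m_j/L}^2$ on the strip, for $j\in Q_+$. Then $\ph\ge0$ on $Y_\xi$. On $Z$ we have $\ph\gg e^{L\vartheta}$, since an exceptional coordinate occurs only if $m_j=0$, and then $h_0(\nu_j)^2=4k(iL\nu_j)^2\gg e^{L\nu_j}$. By \eqref{kprop} and \eqref{doub} we have $\pl(\ph)\ll\pl(Z)$. For $j\in Q_+$ we have $\|\ph_j\|_{1/2}\ll e^{2\tau L}/L$, so $\prod_j\|\ph_j\|_{1/2}\ll e^{dL}U_0(Z)$. Apply Proposition~\ref{prop-K} with $s=\frac12$.
\end{proof}

\section{Asymptotic formula, uniform version}\label{s-unif}

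We prove Theorem~\ref{thm-unif}. All terms are additive over sheets, so we may assume that $\Om$ lies in one sheet. If $Q_+=\emptyset$, the sheet is a point, and the theorem is Proposition~\ref{prop-K} for its characteristic function. Let $n=|Q_+|\geq1$, and denote by $\mathcal E$ the bound to be proved.

\subsection{Reduction to a union of cells}
Every cell that meets $\Om$ is contained in $\Om\cup\partial_L\Om$. Proposition~\ref{prop-E} gives $\Eis(Z)\ll L^d\Theta_\e U_\e(Z)$ for each cell, so $\Eis(\Om)\ll\mathcal E$.

Let $\Om'$ be the union of the cells contained in $\Om$. Then $\Om\smallsetminus\Om'\subset\partial_L\Om$, and $(\mu+\pl)(\partial_L\Om)\ll\mathcal E$ by Proposition~\ref{prop-ub}. It remains to estimate $\mu(\Om')-\kappa\pl(\Om')$.

\subsection{Smoothing}
Let $T\subset[0,\infty)^n$ be the image of $\Om'$ under $\nu\mapsto(\im\nu_j)_{j\in Q_+}$. Let $T^*\subset\RR^n$ be the union of the images of $T$ under sign changes. On the sheet put
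\[
f(\nu)=\int_T\prod_{j\in Q_+}Lh_{x_j}(\nu_j)\,dx=\int_{T^*}\prod_{j\in Q_+}Lk\bigl(L(-i\nu_j-x_j)\bigr)\,dx .
\]
The first integrand is a test function, with $\|Lh_{x_j}\|_{1/2}\ll e^{L}$. Its decay is uniform for $x$ in the bounded set $T$. So we may integrate Proposition~\ref{prop-K} over $T$, and get
\begin{equation}\label{smooth}
\mu(f)-\kappa\,\pl(f)\ll e^{dL}\,\Theta_\e\,U_0(\Om')\le\mathcal E .
\end{equation}

\subsection{Boundary error term}
Let $\nu\in Z_m$ and $t=(\im\nu_j)_{j\in Q_+}$. Put $T'=T^*$ if $\nu\notin\Om'$, and $T'=\RR^n\smallsetminus T^*$ if $\nu\in\Om'$. By the last relation in \eqref{kprop}, the difference $f(\nu)-1_{\Om'}(\nu)$ is up to sign the integral over $T'$ of the second integrand above. If $T'$ is empty it vanishes. Otherwise it is
\[ O_K\bigl(e^{L\vartheta(\nu)}(1+L\,\mathrm{dist}(t,T'))^{-K}\bigr). \]

By symmetry the distance can be measured within $[0,\infty)^n$. A chain of neighboring cells from $Z_m$ to a cell over $T'$ has to pass from $\Om'$ to its complement, or conversely. Hence there is a cell $Z_{m'}\subset\partial_L\Om$ with $|m-m'|\ll1+L\,\mathrm{dist}(t,T')$. So
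\[
|f(\nu)-1_{\Om'}(\nu)|\ll e^{L\vartheta(\nu)}\sum_{Z_{m'}\subset\partial_L\Om}(1+|m-m'|)^{-4d}.
\]
We integrate this against $\mu+\pl$, apply Proposition~\ref{prop-ub} to each $Z_m$, and sum over $m$ by means of \eqref{doub}. The result is
\[
\int|f-1_{\Om'}|\,d(\mu+\pl)\ll\pl(\partial_L\Om)+e^{dL}\,\Theta_\e\,U_0(\partial_L\Om)\le\mathcal E .
\]
Together with \eqref{smooth} this proves Theorem~\ref{thm-unif}.\qed

\section{Asymptotic formula, almost all positions}\label{s-ms}

We now use the coordinate $\ld$, take $d\geq2$, and restrict all spectral measures to $O_Q$. Let $\Kcal'=\{sg:1\le s\le2,\ g\in\Kcal\}$, where $(sg)y=s(Ay+v)$. Fix a smooth function $W\ge0$, supported in a ball $|y|\le C$, with $W=1$ on $g[-5,5]^d$ for all $g\in\Kcal'$. Define a signed measure $\Delta$ on $\RR^d$ by
\[ \int f\,d\Delta=\int f(\ld/X)\,W(\ld/X)\,dR_Q(\ld). \]
Then $R_Q(X\cdot g\Om)=\Delta(g\Om)$ for $g\in\Kcal'$ and $\Om\subset[-1,1]^d$. We write $\hat\Delta(\zeta)=\int e^{i\zeta\cdot y}\,d\Delta(y)$, and put
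\[ M=X^{d/2}(\log X)^{-|Q_+|},\qquad H=MX^d. \]
Implied constants may depend on $F$, $r$ and $\Kcal$, and $X$ is large.

\subsection{Small cubes and low frequencies}
\begin{prop}\label{prop-gap}
There is $c>0$ such that:
\begin{enumerate}
\item[a)] $|\Delta|(B)\ll M$ for every ball $B$ of radius $\delta$, and $|\Delta|(\RR^d)\ll X^d$;
\item[b)] $\hat\Delta(\zeta)\ll X^{d/2+1/8}$ for $|\zeta|\le c/\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $u=\frac{\log X}{12(C^2+3)}\ge1$ and $\ell_1=X^{1/2}/u\geq X\delta$. For real $x_j$ and $z_j$ with $|x_j|\le CX$ and $|z_j|\le1/\ell_1$ consider
\[ \ph_j(\nu)=\exp\bigl(-u(\ld-x_j)^2/X^2+iz_j\ld\bigr),\qquad\ld=\tfrac14-\nu^2 . \]
We use this formula on the strip if $j\in Q_+$, and on $Y_j^-$ if $j\in Q_-$. Elsewhere we put $\ph_j=0$.

On the strip, with $t=\im\nu$, we have $\re\ld\ge t^2$ and $|\im\ld|\le|t|$. Hence $\re\bigl((\ld-x_j)^2\bigr)\ge\frac12t^4-t^2-C^2X^2$. With $|t|=yX^{1/2}$ this gives
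\[
|\ph_j(\nu)|\le e^{u(C^2-y^4/2+y^2+y)}\le e^{u(C^2+3-y)}\le X^{1/12}e^{-y}.
\]
Thus $\|\ph_j\|_{5/6}\ll X^{1/12+1/3}=X^{5/12}$ for $j\in Q_+$. For $j\in Q_-$ the factor $\ph_j$ is bounded by $1$ and decays rapidly beyond $\beta\asymp X^{1/2}$. So $\|\ph_j\|_{5/6}=\sum_\beta|\ph_j(\beta)|\beta^{-1/6}\ll X^{5/12}$ as well. By Proposition~\ref{prop-K},
\begin{equation}\label{key}
\int e^{-u|\ld-x|^2/X^2+iz\cdot\ld}\,d(\mu-\kappa\pl)(\ld)\ll X^{5d/12}.
\end{equation}

The function $\prod_jk((\ld_j-x_j)/\ell_1)$ is an integral of the exponentials $e^{iz\cdot\ld}$ in \eqref{key} against a measure of bounded variation. Since $k\ge0$ and $k\gg1$ on $[-1,1]$, we obtain
\[
\mu\bigl(x+[-\ell_1,\ell_1]^d\bigr)\ll\int\prod_jk\Bigl(\frac{\ld_j-x_j}{\ell_1}\Bigr)\,d\pl(\ld)+X^{5d/12}.
\]
An interval of length $\ell_1$ has local Plancherel measure $O(\ell_1)$ if it lies in $(0,\infty)$, and $O(\ell_1+D^{1/2})$ if it lies in $[-D,0]$. So the right hand side is $O(\ell_1^{|Q_+|}X^{|Q_-|/2})=O(M)$. The same bound holds for the Plancherel measure of the cube. This gives the first part of a). The case $x=z=0$ of \eqref{key} gives $\int e^{-u|\ld|^2/X^2}d(\mu+\pl)\ll X^d$.

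For b) write $W(y)e^{u|y|^2}=\int E(\eta)e^{i\eta\cdot y}\,d\eta$. Partial integration gives
\[ E(\eta)\ll_KX^{1/12}u^K(1+|\eta|)^{-K}. \]
Let $|\zeta|\le X/(2\ell_1)$, which is a constant multiple of $1/\delta$. For $|\eta|\le X^{1/4}$ we apply \eqref{key} with $x=0$ and $z=(\zeta+\eta)/X$. The other $\eta$ contribute $O(1)$, by taking $K$ large. Thus
\[
\int W(\ld/X)e^{i\zeta\cdot\ld/X}\,d(\mu-\kappa\pl)\ll X^{(5d+1)/12}(\log X)^{d+1}\ll X^{d/2}.
\]
The support of $W(\ld/X)$ meets $O(X^{d/2})$ unit cubes in $\nu$-space. By Proposition~\ref{prop-E} the Eisenstein part of the integral is $O(X^{d/2+1/8})$. This proves b). Finally b) with $\zeta=0$ gives $\int W(\ld/X)\,d\ct\ll X^d$, and the second part of a) follows.
\end{proof}

\subsection{Mean square}
For bounded real Borel functions $f$ supported in $[-5,5]^d$ put
\[
\Psi_f(g)=\int f(g^{-1}y)\,d\Delta(y),\qquad\Psi^*_f(g)=\int f(g^{-1}y)\,d|\Delta|(y).
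\]
By $\|\Psi\|$ we mean the norm in $L^2(\Kcal')$.

\begin{lem}\label{lem-L2}
There is $c_1>0$ such that
\begin{align}
\|\Psi_f\|^2&\ll H\int_{|\eta|>c_1/\delta}|\hat f(\eta)|^2\,d\eta+X^{d+1/4}\|f\|_2^2\ \ll\ H\|f\|_2^2,\label{L2a}\\
\|\Psi^*_f\|^2&\ll H\|f\|_2^2+X^{2d}\int_{|\eta|\le c_1/\delta}|\hat f(\eta)|^2\,d\eta.\label{L2b}
\end{align}
\end{lem}

\begin{proof}
Let $\mathcal G$ be the compact set of linear parts of elements of $\Kcal'$. For fixed $A$, the function $v\mapsto\Psi_f(A,v)$ is a convolution. We extend the integration over $v$ to $\RR^d$ and apply Parseval's identity:
\[
\|\Psi_f\|^2\ll\int|\hat f(\eta)|^2\,P(\eta)\,d\eta,\qquad P(\eta)=\int_{\mathcal G}\bigl|\hat\Delta({}^t\!A^{-1}\eta)\bigr|^2\,dA .
\]
If $c_1$ is small enough, Proposition~\ref{prop-gap}~b) gives $P(\eta)\ll X^{d+1/4}$ for $|\eta|\le c_1/\delta$.

Let $|\eta|>c_1/\delta$. The map $A\mapsto{}^t\!A^{-1}$ is a diffeomorphism, and in a suitable orthonormal basis ${}^t\!A^{-1}\eta$ is $|\eta|$ times the first column of ${}^t\!A^{-1}$. So the image of $dA$ on $\mathcal G$ has density $O(|\eta|^{-d})$, and is supported in $|\zeta|\ll|\eta|$. Therefore
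\[
P(\eta)\ll|\eta|^{-d}\int e^{-|\zeta|^2/|\eta|^2}|\hat\Delta(\zeta)|^2\,d\zeta
\ll\iint e^{-|\eta|^2|y-y'|^2/4}\,d|\Delta|(y)\,d|\Delta|(y').
\]
By Proposition~\ref{prop-gap}~a) the inner integral is $O(M)$, and $P(\eta)\ll H$. This proves \eqref{L2a}.

The argument for large $\eta$ applies to $|\Delta|$ without change. For small $\eta$ we bound the Fourier transform of $|\Delta|$ by its total mass $O(X^d)$. This gives \eqref{L2b}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ms}]
Let $f=1_\Om$, and let $\Lambda$ be the supremum in the theorem. For $|\eta|>c_1/\delta$ the mean of $|e^{ih\cdot\eta}-1|^2$ over $|h|\le\delta$ is $\gg1$. By Parseval's identity the integral in \eqref{L2a} is therefore $O(\Lambda)$.

We can move $\Om$ off itself by $O(1/\delta)$ translations of length $\delta$. Hence $\|f\|_2^2=\vol(\Om)\ll\Lambda/\delta$. As $d\ge2$, we have $X^{d+1/4}/\delta\ll H$. So \eqref{L2a} gives $\|\Psi_f\|^2\ll H\Lambda$, which is the assertion.
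\end{proof}

\subsection{All dilates}
\begin{proof}[Proof of Theorem~\ref{thm-dil}]
We may assume $\Om\subset[-1,1]^d$, and we let constants depend on $\Om$. Put $D\Psi(g)=\frac d{ds}\Psi(sg)|_{s=1}$. For smooth $f$ and $g=(A,v)$ we have
\begin{equation}\label{der}
D\Psi_f(g)=-\Psi_{y\cdot\nabla f}(g)-\sum_j(A^{-1}v)_j\,\Psi_{\partial_jf}(g),
\end{equation}
and likewise for $\Psi_f^*$. We apply the inequality $\sup_{[1,2]}|\phi|^2\le\int_1^2(|\phi|^2+2|\phi\phi'|)$ to $\phi(s)=\Psi(sg)$, and integrate over $g$. For any smooth $\Psi$ this gives
\begin{equation}\label{sob}
\int_\Kcal\sup_{1\le s\le2}|\Psi(sg)|^2\,dg\ll\|\Psi\|\bigl(\|\Psi\|+\|D\Psi\|\bigr).
\end{equation}

Fix a smooth probability density supported in the unit ball. For $l\ge0$ let $f_l$ be the convolution of $1_\Om$ with this density rescaled to radius $2^{-l}$, and put $f_{-1}=0$. The function $e_l=f_l-f_{l-1}$ is bounded by $1$, has gradient $O(2^l)$, and is supported in a set of volume $O(2^{-l})$. By \eqref{L2a} and \eqref{der},
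\[ \|\Psi_{e_l}\|^2\ll H2^{-l},\qquad\|D\Psi_{e_l}\|^2\ll H2^l. \]
So the left hand side of \eqref{sob} is $O(H)$ for each $\Psi_{e_l}$.

Let $n$ be minimal with $2^n\ge X^{3d+2}$. We have $|1_\Om-f_n|\le e^*$ for a smooth function $0\le e^*\le1$ with gradient $O(2^n)$, supported within distance $3\cdot2^{-n}$ of the boundary of $\Om$. Thus $\|e^*\|_1\ll2^{-n}$. By partial integration, the Fourier transforms of $e^*$, $\partial_je^*$ and $y\cdot\nabla e^*$ are $O(2^{-n}(1+|\eta|))$. For these functions the last term in \eqref{L2b} is $O(X^{3d+2}2^{-2n})=O(2^{-n})$. Hence $\|\Psi^*_{e^*}\|^2\ll H2^{-n}$ and $\|D\Psi^*_{e^*}\|^2\ll H2^n$, and \eqref{sob} again gives $O(H)$.

For $g\in\Kcal$ and $1\le s\le2$ we have
\[ |R_Q(sX\cdot g\Om)|\le\sum_{l=0}^n|\Psi_{e_l}(sg)|+\Psi^*_{e^*}(sg). \]
By Minkowski's inequality, the supremum over $s$ of the right hand side has norm $O(H^{1/2}\log X)$ in $L^2(\Kcal)$. So it exceeds $H^{1/2}(\log X)^{3/2+\e}$ only on a set of measure $O((\log X)^{-1-2\e})$. These measures have a finite sum as $X$ runs through the large powers of $2$. The Borel--Cantelli lemma gives the theorem for almost all $g\in\Kcal$. We finish by taking countably many $\Kcal$ and $\e$.
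\end{proof}

\section{Special families}\label{s-special}

\subsection{Boxes}
We prove Corollary~\ref{cor-box}, which contains example (i). Take $L=1+\frac\gamma{10d}\log\Ccal$, so that $L\sigma_j\gg_\gamma1$. We have
\[ \pl(\Om)\asymp\prod_{j\in Q_+}\sigma_j\,p_j(a_j+\sigma_j)\prod_{j\in Q_-}\beta_j . \]
In the coordinates $\im\nu_j$, the set $\partial_L\Om$ lies within distance $O(1/L)$ of the faces of the box. Hence $\pl(\partial_L\Om)\ll\pl(\Om)\sum_{j\in Q_+}(L\sigma_j)^{-1}$, and
\[ U_\e(\Om\cup\partial_L\Om)\ll\Ccal^\e\prod_{j\in Q_+}\sigma_j\prod_{j\in Q_-}\beta_j^{1/6}. \]
Moreover $p_j(a_j+\sigma_j)\gg L^{-2}(1+a_j+\sigma_j)$. So the second term in Theorem~\ref{thm-unif}, divided by $\pl(\Om)$, is
\[ \ll e^{dL}L^{2d}\,\Ccal^{3\e}\,(\Nm\rr/\Ccal)^{1/2}\ll\Ccal^{-\gamma/4} \]
if $\e=\gamma/30$.\qed

\subsection{Oldforms}\label{ss-old}
Take $\chi=1$ and $\xi=0$, and fix $r_0$. By Corollary~\ref{cor-box} there is a representation $\varpi$ of level $\Ocal$ with $\nu_\varpi\in(i[1,\infty))^d$ and $c^{r_0}(\varpi)\ne0$. Let $p$ be a rational prime. Left translation by $\mathrm{diag}(p^{1/2},p^{-1/2})$ turns $\varpi$ into a cuspidal representation $\varpi_p$ for $\Gamma_0(p\Ocal)$, with the same spectral parameter. It multiplies squared norms by the index of this group, which is at most $(2p)^d$. By \eqref{norml},
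\[ |c^{pr_0}(\varpi_p)|^2\ge2^{-d}|c^{r_0}(\varpi)|^2 . \]

Fix a box $\Om$ around $\nu_\varpi$ so small that $\kappa\pl(\Om)$ is less than half of this lower bound. For $I=p\Ocal$ and $r=pr_0$ we then have $\Nm\rr\asymp\Nm I\asymp\Ccal\to\infty$, while $\ct(\Om)\geq2\kappa\pl(\Om)$. So the exponent of $\Nm I$ in Corollary~\ref{cor-box} is optimal.

\subsection{Simplices}
We prove Proposition~\ref{prop-weyl}. Take $Q_-=\emptyset$ and $\Om=[-1,1]^d$. Given $a^0$, choose $g_0$ such that $g_0\Om$ contains $S_{a^0}$, has one face in the hyperplane $a^0\cdot\ld=1$, and has its other faces disjoint from the closure of $S_{a^0}$. For $g$ near $g_0$ we have $g\Om\cap O_Q=S_{a(g)}$. The map $g\mapsto a(g)$ is a submersion, since the affine group acts transitively on hyperplanes. Thus Theorem~\ref{thm-dil} and Fubini's theorem give a). Part b) follows, because $\pl((t+h)S_a)-\pl(tS_a)\gg ht^{d-1}$ for large $t$ and all $h>0$.

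In the same way Theorem~\ref{thm-ms} gives, for compact $\mathcal A\subset(0,\infty)^d$,
\begin{equation}\label{msa}
\int_{\mathcal A}|R(XS_a)|^2\,da\ll X^{(3d-1)/2}.
\end{equation}
Let $0<\gamma<\frac12$, and let $B_X$ be the set of $a\in\mathcal A$ with $|R(XS_a)|>X^{d-1/2-\gamma}$. Put $\rho=c_2X^{-1/2-\gamma}$ with $c_2>0$ small. The count $\ct(XS_a)$ is non-increasing in each $a_j$. The measure $\pl(XS_a)$ changes by $O(X^d\rho+X^{d-1})$ if each $a_j$ moves by at most $\rho$. So for large $X$, each point of $B_X$ is a vertex of a cube of side $\rho$ on which $|R(XS_a)|\ge\frac12X^{d-1/2-\gamma}$.

Choose a maximal subset of $B_X$ that is $3\rho$-separated in the maximum norm. The corresponding cubes are disjoint. By \eqref{msa}, applied to a neighborhood of $\mathcal A$, their number is
\[ \ll\rho^{-d}X^{(3d-1)/2-(2d-1-2\gamma)}\ll X^{1/2+(d+2)\gamma}. \]
So this many balls of radius $O(\rho)$ cover $B_X$.

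Suppose that $\sum_ja_j=1$, that $\mathcal A$ contains the segment from $\frac12a$ to $a$, and that $R(tS_a)$ is not $O(t^{d-1/2-\gamma})$. Since $tS_a=XS_{Xa/t}$, the point $a$ lies in the radial projection of $B_X$ for infinitely many powers $X$ of $2$. By the coverings just found, the set of such $a$ has Hausdorff dimension at most
\[ \frac{1+2(d+2)\gamma}{1+2\gamma}. \]
Exhausting $(0,\infty)^d$ by compact sets and letting $\gamma$ tend to $0$, we obtain c).\qed

\begin{thebibliography}{99}

\bibitem{Ar} J.~Arthur: \emph{An introduction to the trace formula}; Clay Math. Proc. 4 (2005), 1--263.

\bibitem{BG} V.~Bentkus, F.~G\"otze: \emph{Lattice point problems and distribution of values of quadratic forms}; Ann. of Math. 150 (1999), 977--1027.

\bibitem{Be} P.~B\'erard: \emph{On the wave equation on a compact Riemannian manifold without conjugate points}; Math. Z. 155 (1977), 249--276.

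\bibitem{BM95} R.\,W.~Bruggeman, R.\,J.~Miatello: \emph{Estimates of Kloosterman sums for groups of real rank one}; Duke Math. J. 80 (1995), 105--137.

\bibitem{BM09} R.\,W.~Bruggeman, R.\,J.~Miatello: \emph{Sum formula for $\SL_2$ over a totally real number field}; Mem. Amer. Math. Soc. 197 (2009), no.~919.

\bibitem{BM10} R.\,W.~Bruggeman, R.\,J.~Miatello: \emph{Density results for automorphic forms on Hilbert modular groups II}; arXiv:0905.3247.

\bibitem{BM13} R.\,W.~Bruggeman, R.\,J.~Miatello: \emph{Eigenvalues of Hecke operators on Hilbert modular groups}; arXiv:0912.1692.

\bibitem{BMP} R.\,W.~Bruggeman, R.\,J.~Miatello, M.\,I.~Pacharoni: \emph{Density results for automorphic forms on Hilbert modular groups}; Geom. Funct. Anal. 13 (2003), 681--719.

\bibitem{BrMi} F.~Brumley, D.~Mili\'cevi\'c: \emph{Counting cusp forms by analytic conductor}; arXiv:1805.00633.

\bibitem{DKV} J.\,J.~Duistermaat, J.\,A.\,C.~Kolk, V.\,S.~Varadarajan: \emph{Spectra of compact locally symmetric manifolds of negative curvature}; Invent. Math. 52 (1979), 27--93.

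\bibitem{HIW} S.~Hofmann, A.~Iosevich, D.~Weidinger: \emph{Lattice points inside random ellipsoids}; Michigan Math. J. 52 (2004), 13--21.

\bibitem{IW} A.~Iosevich, E.~Wyman: \emph{Weyl law improvement for products of spheres}; Anal. Math. 47 (2021).

\bibitem{IK} H.~Iwaniec, E.~Kowalski: \emph{Analytic Number Theory}; Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{Ke} D.\,G.~Kendall: \emph{On the number of lattice points inside a random oval}; Quart. J. Math. 19 (1948), 1--26.

\bibitem{KL} A.~Knightly, C.~Li: \emph{Kuznetsov's trace formula and the Hecke eigenvalues of Maass forms}; arXiv:1202.0189.

\bibitem{Ku} N.\,V.~Kuznetsov: \emph{The Petersson conjecture for cusp forms of weight zero and the Linnik conjecture. Sums of Kloosterman sums}; Mat. Sb. 111 (1980), 334--383.

\bibitem{La} L.\,J.~Landau: \emph{Bessel functions: monotonicity and bounds}; J. London Math. Soc. 61 (2000), 197--215.

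\bibitem{LM} E.~Lapid, W.~M\"uller: \emph{Spectral asymptotics for arithmetic quotients of $\SL(n,\RR)/\mathrm{SO}(n)$}; Duke Math. J. 149 (2009), 117--155.

\bibitem{Li} X.~Li: \emph{A weighted Weyl law for the modular surface}; Int. J. Number Theory 7 (2011).

\bibitem{Lu} C.~Lutsko: \emph{Improved sup-norm bounds for locally symmetric spaces}; arXiv:2608.21580.

\bibitem{MV} R.\,J.~Miatello, A.\,D.~Villanueva: \emph{Joint distribution of eigenvalues of Hecke and Casimir operators for Hilbert Maass forms}; arXiv:2002.05144.

\bibitem{OS} D.\,M.~Oberlin, E.\,M.~Stein: \emph{Mapping properties of the Radon transform}; Indiana Univ. Math. J. 31 (1982), 641--650.

\bibitem{PT} Y.~Petridis, J.\,A.~Toth: \emph{The remainder in Weyl's law for random two-dimensional flat tori}; Geom. Funct. Anal. 12 (2002), 756--775.

\bibitem{Sc} W.\,M.~Schmidt: \emph{A metrical theorem in geometry of numbers}; Trans. Amer. Math. Soc. 95 (1960), 516--529.

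\end{thebibliography}

\end{document}
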